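\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage{enumerate}
\usepackage{titlesec}
\titleformat*{\section}{\large\bfseries}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{corA}{Corollary A}
\newtheorem*{corB}{Corollary B}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Amenability and the strong rank condition for graded rings with zero divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kropholler and Lorensen proved that a strongly $G$-graded ring $R$ whose base ring $R_1$ is a domain satisfies the strong rank condition (SRC) exactly when $R_1$ does and $G$ is amenable. We establish this equivalence over every base ring, assuming only that the grading is nondegenerate and distorts the sizes of the homogeneous components subexponentially. This covers all crossed products, as well as all strongly graded rings whose base ring is reduced, right Noetherian, semilocal or PI. The growth hypothesis is sharp. Indeed, there is one ring over which every infinite finitely generated group admits two strongly graded rings, one with SRC and one without. We also show that $G$ is nonamenable if and only if $\mathbb Z[G\times(\mathbb Z\wr\mathbb Z)]$ has a free right ideal of rank two.
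\vspace{10pt}

\noindent{\bf Mathematics Subject Classification (2020)}: 16W50, 16S35, 16P99, 43A07.
\vspace{5pt}

\noindent{\bf Keywords}: graded ring, crossed product, strong rank condition, amenability, weighted F\o lner set.
\end{abstract}
\vspace{10pt}

A ring $R$ has the {\it strong rank condition} (SRC) of T. Y. Lam \cite{lam} if the right module $R^{n+1}$ does not embed in $R^n$ for any $n\geq1$. L. Bartholdi \cite{bartholdi} discovered that the group algebra of a nonamenable group over a field never has this property. Building on his argument, P. Kropholler and K. Lorensen \cite[Theorem A]{KL} considered a ring $R=\bigoplus_{g\in G}R_g$ that is {\it strongly graded} by a group $G$, meaning that $R_gR_h=R_{gh}$ for all $g,h\in G$. Under the assumption that the {\it base ring} $R_1$ is a domain, they showed that $R$ has SRC precisely when $R_1$ has SRC and $G$ is amenable.

One direction of their theorem extends to some rings with zero divisors. If $G$ is amenable and every $R_g$ contains an element with zero right annihilator, then SRC passes from $R_1$ to $R$ \cite[Proposition A]{KL}. Lorensen and J. \"Oinert have since proved results of the same kind for the weaker rank condition \cite{LO1}, and have studied SRC for rings associated to graphs \cite{LO2} and for Ore extensions \cite{LO3}. For the passage from SRC to amenability, however, we know of no general result on graded rings beyond \cite{KL}, even for skew group rings over commutative rings.

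We will see that what matters is the relative size of the homogeneous components, rather than the absence of zero divisors. For a $G$-graded ring $R$, define the {\it distortion} $\kappa:G\to[0,\infty]$ by
$$\kappa(g):=\inf\Big\{\frac nm\ :\ m,n\geq1\ \mbox{and}\ R_1^m\ \mbox{embeds in}\ R_g^n\ \mbox{as a right $R_1$-module}\Big\}.$$
We call $\kappa$ {\it subexponential} if, for every finite set $T\subseteq G$ and every $c>1$, we have $\kappa\leq c^\ell$ on $T^\ell$ for all sufficiently large $\ell$. Here $T^\ell$ is the set of products of $\ell$ elements of $T$. The grading is {\it nondegenerate} if $rR_{g^{-1}}\neq0$ whenever $0\neq r\in R_g$. A strong grading is always nondegenerate, and its distortion grows at most exponentially (Lemma \ref{basic}). Our main result is

\begin{thmA}
Let $G$ be a group and $R$ a ring with a nondegenerate $G$-grading of subexponential distortion. The two conditions below are equivalent.
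\begin{enumerate}[{\rm (i)}]
\item $R$ has {\rm SRC}.
\item $R_1$ has {\rm SRC} and $G$ is amenable.
\end{enumerate}
\end{thmA}

In many familiar situations the distortion turns out to be bounded, which leads to the following corollary. The theorem of Kropholler and Lorensen is contained in case (b).

\begin{corA}
Conditions {\rm (i)} and {\rm (ii)} are equivalent for a strongly $G$-graded ring $R$ in each of these cases:
\begin{enumerate}[{\rm (a)}]
\item $R$ is a crossed product, with $R_1$ arbitrary;
\item $R_1$ is reduced;
\item $R_1$ has finite right uniform dimension;
\item the simple left $R_1$-modules have bounded dimension over their endomorphism rings, as happens if $R_1$ is commutative, is semilocal, or satisfies a monic polynomial identity.
\end{enumerate}
\end{corA}

Case (c) has a consequence in which nothing is assumed about the base ring. For Noetherian group rings over domains, this is part of \cite[Corollary B]{KL}.

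\begin{corB}
If a nonzero strongly $G$-graded ring is right Noetherian, or merely has finite right uniform dimension, then $G$ is amenable.
\end{corB}

One would naturally hope that (i) and (ii) are equivalent for all strongly graded rings. Our second theorem refutes both implications. In fact, it rules out any criterion that involves only $R_1$ and $G$.

\begin{thmB}
Let $K$ be a field and $A:=\prod_{i,j\geq0}M_{2^i}(K)$, a ring with {\rm SRC}. For every infinite finitely generated group $G$, there are strongly $G$-graded rings $R$ and $R'$, both with base ring isomorphic to $A$, such that $R$ has {\rm SRC} while $(R')^2$ embeds in $R'$.
\end{thmB}

Thus a ring with SRC can be strongly graded by a free group of rank two. Theorems A and B also show that, for a finitely generated group $G$, the equivalence holds for all strongly $G$-graded rings if and only if $G$ is finite. Furthermore, no exponential rate of distortion, however slow, can be permitted in Theorem A (Example \ref{slow}). For $G=\mathbb Z$, the failure of (ii)$\implies$(i) is already visible in the Leavitt algebras; compare \cite[Theorem 4.2]{LO1}.

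Lastly, we consider the conjecture that $(\mathbb ZG)^2$ embeds in $\mathbb ZG$ whenever $G$ is nonamenable (see \cite[Conjecture 0.1]{KL} and the references given there). We do not settle it, but we prove that it holds once $G$ is multiplied by a fixed metabelian group.

\begin{thmC}
Let $W:=\mathbb Z\wr\mathbb Z$. A ring $R$ has {\rm SRC} if and only if $(RW)^2$ does not embed in the group ring $RW$ as a right $RW$-module. In particular, a group $G$ is nonamenable if and only if $\mathbb Z[G\times W]$ has a free right ideal of rank two.
\end{thmC}

Passing to opposite rings gives the left-handed versions of all these results.

The implication (i)$\implies$(ii) of Theorem A rests on Bartholdi's combinatorial construction. We replace his generic matrices over a field by Vandermonde matrices over $\mathbb Z[t]$, which work over any ring. For the converse, ordinary F\o lner sets are no longer enough, since the components may have very different sizes. We measure these sizes by a weight on $G$ and pass to level sets of the weight. Weighted F\o lner conditions have been studied by G. Elek and \'A. Tim\'ar \cite{ET}, and their relation to level sets by G. Terlov and Tim\'ar \cite{TT}.

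\section{Preliminary facts about distortion}

Rings have identity elements, modules are right modules unless we say otherwise, and $\mathbb N$ includes $0$. If $R$ is graded by $G$, then $r_g$ denotes the component of $r$ in $R_g$, and $R_F:=\bigoplus_{g\in F}R_g$ for $F\subseteq G$. We take the following facts from \cite{NVO}. The grading is strong exactly when $1\in R_{g^{-1}}R_g$ for all $g$. In that case each $R_g$ is finitely generated and projective over $R_1$ on either side, and $R_g\otimes_{R_1}R\cong R$. The ring is a crossed product exactly when every $R_g$ contains a unit.

An $R_1$-homomorphism $R_1^m\to R_g^n$ is left multiplication by an $n\times m$ matrix with entries in $R_g$. Such a matrix also acts on $R^m$.

\begin{lemma}\label{basic}
Let $R$ be a $G$-graded ring.
\begin{enumerate}[{\rm (i)}]
\item Suppose that the grading is nondegenerate. If an $n\times m$ matrix $B$ over $R_g$ is injective on $R_1^m$, then it is injective on $R^m$. In particular, it embeds $R_h^m$ in $R_{gh}^n$ for every $h\in G$.
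\item A strong grading is nondegenerate, and its distortion is finite and satisfies $\kappa(gh)\leq\kappa(g)\kappa(h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The kernel of $B$ is graded, so consider $u\in R_h^m$ with $Bu=0$. For $r\in R_{h^{-1}}$, the vector $ur$ lies in $R_1^m$ and is killed by $B$. Hence $uR_{h^{-1}}=0$, and so $u=0$.

(ii) Given $g\in G$, write
\begin{equation}\label{unity}
1=\sum_{i=0}^dq_ip_i\qquad\mbox{with}\quad p_i\in R_g,\ q_i\in R_{g^{-1}}.
\end{equation}
If $rR_{g^{-1}}=0$, then $r=\sum_i rq_ip_i=0$. Moreover, $a\mapsto(p_ia)_i$ embeds $R_1$ in $R_g^{d+1}$. Finally, by (i), embeddings $R_1^m\to R_g^n$ and $R_1^{m'}\to R_h^{n'}$ give rise to embeddings $R_1^{mm'}\to R_h^{mn'}\to R_{gh}^{nn'}$.
\end{proof}

The integer $d$ in (\ref{unity}) need not be bounded as $g$ varies. The point of the next proposition is to obtain estimates that do not involve it.

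\begin{proposition}\label{bounded}
In each of the four cases of Corollary A, the distortion is bounded.
\end{proposition}

\begin{proof}
We may assume $R\neq0$. Fix $g\in G$, choose $p_i,q_i$ as in (\ref{unity}), and put $p(t):=\sum_ip_it^i$. All indeterminates are central.

(a) Multiplication by a unit in $R_g$ shows that $\kappa(g)\leq1$.

(b) If two polynomials over a reduced ring have product zero, then every coefficient of the first annihilates every coefficient of the second \cite[Lemma 1]{armendariz}. Suppose that $u=\sum_ku_kt^k\in R_1[t]$ and $p(t)u=0$. Applying this fact to $q_ip(t)$ and $u$ gives $q_ip_iu_k=0$ for all $i$ and $k$. Summing over $i$, we get $u=0$. On the polynomials of degree less than $N$, multiplication by $p(t)$ is therefore an embedding $R_1^N\to R_g^{N+d}$. Letting $N\to\infty$ yields $\kappa(g)\leq1$.

(c) Choose $J\subseteq\{0,\dots,d\}$ minimal such that the $p_j$ with $j\in J$ have zero common right annihilator in $R_1$. For $i\in J$, the right ideal
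$$I_i:=\{a\in R_1:p_ja=0\ \mbox{for all}\ j\in J\setminus\{i\}\}$$
is nonzero. Multiplication by $p_i$ is injective on $I_i$ and zero on the other $I_j$, so the sum of these ideals is direct. Hence $|J|$ is at most the uniform dimension of $R_1$, and $\kappa(g)\leq|J|$.

(d) Let $k$ bound the dimensions in question. Such a bound plainly exists for a semilocal ring. It exists for a PI ring by Kaplansky's theorem that a primitive ring satisfying a monic identity of degree $e$ is a matrix ring of size at most $e/2$ over a division ring \cite[13.3.8]{MR}.

Let $P$ consist of the polynomials in $t_1,\dots,t_k$ over $R_1$ of degree less than $N$ in each variable. Let $Q$ consist of those with coefficients in $R_g$ and degree less than $N+d$ in each variable. We will prove that
$$\phi:P\to Q^k,\qquad u\mapsto\big(p(t_1)u,\dots,p(t_k)u\big)$$
is injective. This gives $\kappa(g)\leq k(N+d)^k/N^k$ for all $N$, whence $\kappa(g)\leq k$.

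Let $V$ be a simple left $R_1$-module, viewed as a right vector space over its endomorphism ring $D$. By (\ref{unity}), the $D$-linear maps
$$\pi_i:V\to R_g\otimes_{R_1}V,\qquad v\mapsto p_i\otimes v,$$
have zero common kernel. For $0\leq j\leq k$, let $D_j$ be the division ring of fractions of $D[t_1,\dots,t_j]$. Write $\pi(t):=\sum_i\pi_i\otimes t^i$, and let $Z_j\subseteq V\otimes_DD_j$ be the common kernel of $\pi(t_1),\dots,\pi(t_j)$. Then $Z_{j+1}\subseteq Z_j\otimes_{D_j}D_{j+1}$. Since the powers of $t_{j+1}$ are linearly independent over $D_j$, no nonzero element of $Z_j$ is killed by $\pi(t_{j+1})$. The numbers $\dim_{D_j}Z_j$ therefore decrease strictly until they reach zero. As $\dim_DZ_0\leq k$, we have $Z_k=0$. It follows that $\phi\otimes V$ is injective.

Now put $M^*:=\mathrm{Hom}_{R_1}(M,R_1)$. For finitely generated projective $M$, there is a natural isomorphism $\mathrm{Hom}_{R_1}(M^*,V)\cong M\otimes_{R_1}V$. Thus
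$$\mathrm{Hom}_{R_1}(\mathrm{coker}\,\phi^*,V)\cong\ker(\phi\otimes V)=0$$
for every simple $V$. A finitely generated module without simple quotients is zero. Hence $\phi^*$ is onto, and, since $P$ is free, $\phi$ is injective.
\end{proof}

\section{Proof of Theorem A((ii)$\implies$(i))}

We use amenability in the form due to E. F\o lner \cite{folner}: $G$ is amenable exactly when $\inf_F|SF|/|F|\leq1$ for every finite $S\subseteq G$, where $F$ ranges over the nonempty finite subsets of $G$.

The first step is to assign a numerical size to each homogeneous component. The argument adapts the construction of states on ordered groups by K. R. Goodearl and D. Handelman \cite{GH}.

\begin{lemma}\label{weight}
Let $R$ have a nondegenerate $G$-grading whose distortion is everywhere finite, and assume that $R_1$ has {\rm SRC}. Then there is a function $w:G\to(0,\infty)$ with these properties.
\begin{enumerate}[{\rm (i)}]
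\item If $R_{g_1}\oplus\dots\oplus R_{g_m}$ embeds in $R_{h_1}\oplus\dots\oplus R_{h_n}$ as an $R_1$-module, then $\sum_iw(g_i)\leq\sum_jw(h_j)$.
\item $w(h)\leq\kappa(g)w(gh)$ for all $g,h\in G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V$ be the rational vector space with basis $\{e_g:g\in G\}$. Let $C$ consist of the positive rational multiples of the vectors $\sum_je_{h_j}-\sum_ie_{g_i}$ arising from embeddings as in (i), with empty sums allowed. Clearing denominators and taking direct sums of embeddings, we see that $C+C\subseteq C$.

Because $\kappa(g^{-1})$ is finite, Lemma \ref{basic}(i) embeds $R_g$ in some $R_1^n$. So $C$ contains both $e_g$ and $ne_1-e_g$. Consequently, for each $v\in V$, there is a $\lambda\in\mathbb Q$ with $\lambda e_1-v\in C$.

We claim that $-e_1\notin C$. Otherwise $M\oplus R_1$ embeds in $M$ for some finite direct sum $M$ of homogeneous components. By iteration, $M$ contains free modules of every finite rank. But $M$ embeds in a free $R_1$-module of finite rank, and this contradicts SRC.

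Define $\rho(v):=\inf\{\lambda\in\mathbb Q:\lambda e_1-v\in C\}$. If $\lambda e_1-v$ and $\lambda'e_1+v$ belong to $C$, then $\lambda+\lambda'\geq0$ by the claim. Hence $\rho$ is real-valued. It is also subadditive and commutes with multiplication by positive rationals. The Hahn--Banach theorem, whose proof is unchanged over $\mathbb Q$, provides a $\mathbb Q$-linear map $\delta:V\to\mathbb R$ with $\delta\leq\rho$. From $\rho(\pm e_1)\leq\pm1$ we get $\delta(e_1)=1$, and from $\rho\leq0$ on $-C$ we get $\delta\geq0$ on $C$.

Set $w(g):=\delta(e_g)\geq0$. Then (i) holds, and (ii) follows from (i) and Lemma \ref{basic}(i). Taking $h=1$ in (ii) shows that $w(g)>0$.
\end{proof}

For a finite set $F$, write $w(F):=\sum_{g\in F}w(g)$. A F\o lner set may carry most of its weight near its boundary. The next lemma deals with this by passing to a subset on which the weight is nearly constant.

\begin{lemma}\label{levels}
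Let $G$ be an amenable group, $S\subseteq G$ a finite set, and $j\in\mathbb N$. Suppose that $w:G\to(0,\infty)$ satisfies $2^{-j}\leq w(sx)/w(x)\leq2^j$ for all $s\in S$ and $x\in G$. Then there is a nonempty finite set $F\subseteq G$ such that
$$w(SF)\leq2^{j+2}(2j+1)\,w(F).$$
\end{lemma}

\begin{proof}
Choose a nonempty finite set $E$ with $|SE|\leq2|E|$, and partition it into the sets $E_i:=\{x\in E:2^i\leq w(x)<2^{i+1}\}$ for $i\in\mathbb Z$. If $z\in SE_i$, then $2^{i-j}\leq w(z)<2^{i+j+1}$. Each element of $SE$ thus lies in at most $2j+1$ of the sets $SE_i$, so that
$$\sum_i|SE_i|\leq(2j+1)|SE|\leq2(2j+1)\sum_i|E_i|.$$
Hence some nonempty $F=E_i$ satisfies $|SF|\leq2(2j+1)|F|$. The conclusion follows since $w(SF)\leq2^{i+j+1}|SF|$ and $w(F)\geq2^i|F|$.
\end{proof}

\begin{proof}[Proof of Theorem A((ii)$\implies$(i))]
Subexponential distortion is everywhere finite, as one sees by taking $T=\{1,g\}$. We may therefore choose $w$ as in Lemma \ref{weight}.

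Suppose that there is an embedding $R^{n+1}\to R^n$. The entries of its matrix lie in $R_T$ for some finite set $T=T^{-1}$ containing $1$. For every finite $F\subseteq G$, it restricts to an $R_1$-module embedding $R_F^{n+1}\to R_{TF}^n$. With $\theta:=(n+1)/n$, Lemma \ref{weight}(i) gives $w(TF)\geq\theta w(F)$. By induction,
\begin{equation}\label{expand}
w(T^\ell F)\geq\theta^\ell w(F)\qquad\mbox{for all $\ell\geq1$ and all finite $F\subseteq G$.}
\end{equation}

Fix $c$ with $1<c<\theta$. For large $\ell$, we have $\kappa\leq c^\ell$ on the symmetric set $S:=T^\ell$. By Lemma \ref{weight}(ii), the hypothesis of Lemma \ref{levels} then holds with $j:=\lceil\ell\log_2c\rceil$. Comparing its conclusion with (\ref{expand}), we obtain
$$\theta^\ell\leq8c^\ell(2\ell\log_2c+3)$$
for all large $\ell$, which is impossible.
\end{proof}

\section{Proofs of Theorem A((i)$\implies$(ii)) and the corollaries}

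We quote one combinatorial result, \cite[Lemma 2.1]{bartholdi}.

\begin{lemma}[Bartholdi]\label{sets}
For every nonempty finite set $S$, there are a nonempty finite set $Y$ and subsets $X_s\subseteq Y$, for $s\in S$, with the following property. Whenever $s\in I\subseteq S$, the set $X_{s,I}:=X_s\setminus\bigcup_{s'\in I\setminus\{s\}}X_{s'}$ satisfies
$$|X_{s,I}|\geq\frac{|Y|}{(1+\log|S|)\,|I|}.$$
\end{lemma}

The two observations below take the place of the field extensions used in \cite{bartholdi} and \cite{KL}. The second is \cite[\S1, Exercise 22]{lam}.

\begin{lemma}\label{poly}
Let $R$ be any ring.
\begin{enumerate}[{\rm (i)}]
\item Let $v_0,\dots,v_{m-1}\in R[t]^q$. If $\sum_it^{ie}v_i=0$ for $m$ distinct values of $e\in\mathbb N$, then every $v_i$ is zero.
\item If $R$ has {\rm SRC}, then so does $R[t]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The system has a Vandermonde matrix over $\mathbb Z[t]$. Multiplying by its adjugate shows that each $v_i$ is annihilated by $\prod_{e>e'}(t^e-t^{e'})$. This polynomial is monic, so $v_i=0$.

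(ii) An embedding $R[t]^{n+1}\to R[t]^n$ whose matrix entries have degree at most $d$ restricts, on polynomials of degree less than $N$, to an embedding $R^{(n+1)N}\to R^{n(N+d)}$. For $N>nd$, this violates SRC.
\end{proof}

\begin{proof}[Proof of Theorem A((i)$\implies$(ii))]
Assume that $R$ has SRC. Lemma \ref{basic}(i) with $g=1$ shows that $R_1$ has SRC. Supposing that $G$ is not amenable, we will prove that $R[t]$ fails SRC, in contradiction to Lemma \ref{poly}(ii).

Taking a power of a set that violates F\o lner's condition, we find a finite $T\subseteq G$ with $|TF|\geq2|F|$ for all finite $F\subseteq G$. For $\ell\geq1$, put
$$S:=T^\ell,\qquad\lambda:=1+\log|S|,\qquad k:=\lfloor(3/2)^\ell\rfloor+1.$$
Since $\lambda\leq1+\ell\log|T|$, we can fix $\ell$ so large that $2^\ell>k\lambda$ and $\kappa(s)<k$ for all $s\in S$. For each $s\in S$, there is then an embedding $R_1^{m_s}\to R_s^{km_s}$ with $m_s\geq1$. Let $q$ be the product of the $m_s$. Taking direct sums and applying Lemma \ref{basic}(i), we obtain $kq\times q$ matrices $B_s$ over $R_s$ that are injective on $R^q$, and hence on $M:=R[t]^q$.

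Choose $Y$ and the sets $X_s$ as in Lemma \ref{sets}, and let $m:=\lceil2^\ell|Y|/\lambda\rceil$. Note that $m>k|Y|$. Assign distinct exponents $e(s,y)\in\mathbb N$ to the pairs $(s,y)\in S\times Y$. For $u=(u_0,\dots,u_{m-1})\in M^m$ and $y\in Y$, define
$$\Theta_y(u):=\sum_{s\,:\,y\in X_s}B_s\sum_{i=0}^{m-1}t^{ie(s,y)}u_i\ \in\ R[t]^{kq}.$$
Together the maps $\Theta_y$ form an $R[t]$-homomorphism $\Theta:R[t]^{qm}\to R[t]^{qk|Y|}$. It remains to show that $\Theta$ is injective.

Grade $R[t]$ by the subgroups $R_g[t]$. Suppose that $\Theta(u)=0$ with $u\neq0$, and let $F$ be the nonempty finite set of all $f\in G$ such that $(u_i)_f\neq0$ for some $i$. We select an element of $F$ by Bartholdi's averaging argument. For $z\in SF$, put $I_z:=\{s\in S:s^{-1}z\in F\}$. Then
$$\sum_{f\in F}\sum_{s\in S}\frac1{|I_{sf}|}=|SF|\geq2^\ell|F|,$$
so some $f\in F$ satisfies $\sum_{s}1/|I_{sf}|\geq2^\ell$. By Lemma \ref{sets}, the integer $\sum_s|X_{s,I_{sf}}|$ is at least $2^\ell|Y|/\lambda$. In other words, there are at least $m$ pairs $(s,y)$ with $y\in X_{s,I_{sf}}$.

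For such a pair, the component of $\Theta_y(u)$ in degree $z:=sf$ is
$$\sum_{s'\,:\,y\in X_{s'}}B_{s'}\sum_it^{ie(s',y)}(u_i)_{s'^{-1}z}.$$
The terms with $s'\notin I_z$ vanish, and $s$ is the only $s'\in I_z$ for which $y\in X_{s'}$. As $B_s$ is injective, we deduce that $\sum_it^{ie(s,y)}(u_i)_f=0$. This holds for at least $m$ distinct exponents $e(s,y)$. Lemma \ref{poly}(i) now gives $(u_i)_f=0$ for all $i$, contrary to $f\in F$.
\end{proof}

\begin{proof}[Proof of Corollary A]
Combine Theorem A with Lemma \ref{basic}(ii) and Proposition \ref{bounded}.
\end{proof}

\begin{proof}[Proof of Corollary B]
Let $R$ be the ring in question. Its uniform dimension is finite and nonzero. Since uniform dimension is additive on direct sums and monotone under embeddings, $R$ has SRC.

Let $I_1,\dots,I_n$ be nonzero right ideals of $R_1$ whose sum is direct. If $\sum_jx_j=0$ with $x_j\in I_jR_g$, then $x_jR_{g^{-1}}=0$ for each $j$, whence $x_j=0$. Thus the sum of the right ideals $I_jR$ is direct as well. It follows that $R_1$ has finite uniform dimension, and Corollary A(c) applies.
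\end{proof}

\section{Theorem B and exponential distortion}

Our examples are versions of Gromov's translation rings (see \cite{LO1}) in which the points are given multiplicities. Let $G$ act freely on a set $X$. Let $d$ be a function from $X$ to the positive integers such that $d(x)/d(gx)$ is bounded on $X$ for each $g\in G$. Put
$$V_x:=K^{d(x)},\qquad V:=\bigoplus_{x\in X}V_x,$$
and let $R(d)_g$ consist of the linear maps $V\to V$ that send every $V_x$ into $V_{gx}$. Since the action is free, the sum $R(d)$ of these spaces is direct. It is a $G$-graded subring of $\mathrm{End}_K(V)$ with base ring $\prod_xM_{d(x)}(K)$.

This grading is strong. Indeed, let $k$ be an integer with $d(x)\leq k\,d(gx)$ for all $x$. Choosing embeddings $V_x\to V_{gx}^k$ together with left inverses, we get $p_1,\dots,p_k\in R(d)_g$ and $q_1,\dots,q_k\in R(d)_{g^{-1}}$ with $\sum_iq_ip_i=1$. This also shows that $\kappa(g)\leq k$.

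Now let $G$ be an infinite group with a finite generating set $T=T^{-1}$ containing $1$, and write $|g|$ for the word length of $g$. To make SRC fail, we need a function on $G$ that can be increased at every point in a single step. Word length may have local maxima, so we modify it.

\begin{lemma}\label{height}
There is a function $h:G\to\mathbb N$ such that $h(1)=0$ and, for all $g\in G$,
\begin{enumerate}[{\rm (i)}]
\item $|h(sg)-h(g)|\leq1$ for every $s\in T$;
\item $h(sg)=h(g)+1$ for some $s\in T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the Cayley graph in which $g$ is joined to $sg$ for $s\in T$. Define $h(g)$ to be the largest integer $a$ for which there is a path $g=x_0,x_1,x_2,\dots$ with $|x_n|\geq a+n$ for all $n$. Any such $a$ is at most $|g|$.

We check that $a=0$ qualifies. The graph is infinite, connected, locally finite and vertex-transitive, so K\"onig's lemma yields a geodesic $(x_n)_{n\in\mathbb Z}$ with $x_0=g$. If $|x_n|<n$ and $|x_{-m}|<m$ for some $m,n\in\mathbb N$, then $x_n$ and $x_{-m}$ would be at distance less than $m+n$. Hence one of the two halves of the geodesic is a suitable path. Therefore $0\leq h(g)\leq|g|$.

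Take a path realizing $h(g)$. Placing $sg$ in front of it shows that $h(sg)\geq h(g)-1$, which gives (i) by symmetry. Deleting its first vertex shows that $h(x_1)\geq h(g)+1$, which gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem B]
The ring $A$ has SRC because $K$ is a direct factor of it. Let $X:=G\times\mathbb N\times\mathbb N$, with $G$ acting by left multiplication on the first coordinate. Choose an integer $b$ with $2^b\geq2|T|$, and define
$$d(g,i,j):=2^{\max(i-b|g|,\,0)},\qquad d'(g,i,j):=2^{i+bh(g)}.$$
An element of $T$ changes either function by a factor of at most $2^b$. Moreover, both functions take each of the values $1,2,4,\dots$ countably infinitely often, and take no other values. Thus $R:=R(d)$ and $R':=R(d')$ are strongly graded, with base rings isomorphic to $A$.

First we show that $R$ has SRC. Let $\Theta$ be an $n\times(n+1)$ matrix over $R$, and choose $\ell$ such that its entries lie in $R_{T^\ell}$. The sums $\sigma_r:=\sum_{|g|\leq r}2^{-b|g|}$ increase with $r$ and are bounded by $\sum_{k\geq0}(2^{-b}|T|)^k\leq2$. We can therefore choose $r$ with $n\sigma_{r+\ell}<(n+1)\sigma_r$. Put $i:=b(r+\ell)$ and
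$$U_k:=\bigoplus_{|g|\leq k}V_{(g,i,0)}.$$
For $k\leq r+\ell$, this space has dimension $2^i\sigma_k$. The matrix $\Theta$ maps $U_r^{n+1}$ into the smaller space $U_{r+\ell}^n$, so it kills a nonzero vector $(v_0,\dots,v_n)\in U_r^{n+1}$. Let $\xi$ be a nonzero linear functional on $V$ that vanishes on $V_x$ for all $x\neq(1,i,0)$. The maps $v\mapsto\xi(v)v_k$, for $0\leq k\leq n$, belong to $R$ and form a nonzero element of $R^{n+1}$ killed by $\Theta$.

Next we treat $R'$, so the spaces $V_x$ now refer to $d'$. By Lemma \ref{height}(ii), there is a map $\tau:X\to X$ with $\tau(x)\in Tx$ and
$$d'(\tau(x))=2^bd'(x)\geq2|T|\,d'(x).$$
A point $z\in X$ has at most $|T|$ preimages under $\tau$, so $\bigoplus_{\tau(x)=z}V_x^2$ embeds linearly in $V_z$. These embeddings combine to give an injective map $V^2\to V$ of the form $(v,v')\mapsto\alpha v+\beta v'$. Both $\alpha$ and $\beta$ send each $V_x$ into $V_{\tau(x)}$, and hence lie in $R'_T$. If $r,r'\in R'$ and $\alpha r+\beta r'=0$, then $rv=r'v=0$ for all $v\in V$. Therefore $(r,r')\mapsto\alpha r+\beta r'$ embeds $(R')^2$ in $R'$.
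\end{proof}

\begin{example}\label{slow}
Let $G=X=\mathbb Z$, fix an integer $a\geq1$, and take $d(x):=2^{\lfloor|x|/a\rfloor}$. The base ring of $R(d)$ has $K$ as a direct factor and so has SRC. The distortion satisfies $\kappa(g)\leq2^{\lceil|g|/a\rceil}$, so its exponential growth rate tends to $1$ as $a\to\infty$. Define $\tau(x):=x+a$ for $x\geq0$ and $\tau(x):=x-a$ for $x<0$. This map is injective and doubles $d$. As above, it follows that $R(d)^2$ embeds in $R(d)$.
\end{example}

\begin{remark}
For amenable $G$, there is an exact criterion that needs no growth hypothesis. A strongly $G$-graded ring $R$ fails SRC if and only if some finite direct sum of homogeneous components embeds, as an $R_1$-module, in a direct sum of fewer components. For necessity, restrict an embedding $R^{n+1}\to R^n$ to $R_F^{n+1}$, where $F$ is a suitable F\o lner set. For sufficiency, apply the exact functor $-\otimes_{R_1}R$. We do not have a corresponding criterion when $G$ is nonamenable and the distortion is exponential.
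\end{remark}

\section{Theorem C and free ideals of rank two}

The base group of $W=\mathbb Z\wr\mathbb Z$ is the free abelian group $L$ on generators $t_k$, for $k\in\mathbb Z$. We write $W=L\rtimes\langle\sigma\rangle$, where $\sigma t_k\sigma^{-1}=t_{k+1}$. The idea of the proof is that the elements $t_i\sigma^{i-j}$ act like matrix units on the terms of lowest order.

\begin{proof}[Proof of Theorem C]
If $R$ has SRC, then so does $RW$ by Corollary A(a), since $W$ is amenable.

Conversely, suppose that $R^{n+1}$ embeds in $R^n$. By iteration, so does $R^{2n}$. Hence there are matrices $(a_{ij})$ and $(b_{ij})$ over $R$, indexed by $0\leq i,j<n$, such that the system
\begin{equation}\label{system}
\sum_{j}(a_{ij}x_j+b_{ij}y_j)=0\qquad(0\leq i<n)
\end{equation}
has only the zero solution in $R$. Define elements of $RW$ by
$$\alpha:=\sum_{i,j}a_{ij}\,t_i\sigma^{i-j},\qquad\beta:=\sum_{i,j}b_{ij}\,t_i\sigma^{i-j}.$$

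Let $\nu:L\to\mathbb Z$ be the homomorphism with $\nu(t_k)=0$ if $n$ divides $k$ and $\nu(t_k)=1$ otherwise. Extend $\nu$ to a function on $W$ by setting $\nu(\sigma^k\mu):=\nu(\mu)$ for $\mu\in L$. We have
$$t_i\sigma^{i-j}\cdot\sigma^k\mu=\sigma^{k+i-j}\,t_{j-k}\,\mu.$$
If $k=qn+j$ for some $q\in\mathbb Z$, this product is $\sigma^{qn+i}t_{-qn}\mu$, and the value of $\nu$ is unchanged. In every other case, the value of $\nu$ rises by one.

Suppose that $\alpha x+\beta y=0$, where $x,y\in RW$ are not both zero. Among the group elements occurring in $x$ or $y$, choose one that minimizes $\nu$, and write it as $\sigma^{qn+j_0}\mu$ with $0\leq j_0<n$ and $\mu\in L$. For $0\leq j<n$, let $x_j$ and $y_j$ be the coefficients of $\sigma^{qn+j}\mu$ in $x$ and $y$. By minimality, only products that leave $\nu$ unchanged can contribute to the coefficient of $\sigma^{qn+i}t_{-qn}\mu$ in $\alpha x+\beta y$. That coefficient is therefore $\sum_j(a_{ij}x_j+b_{ij}y_j)$. We have found a nonzero solution of (\ref{system}), a contradiction. Thus $(x,y)\mapsto\alpha x+\beta y$ embeds $(RW)^2$ in $RW$.

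For the last assertion, take $R=\mathbb ZG$. Then $RW=\mathbb Z[G\times W]$, and $R$ has SRC exactly when $G$ is amenable.
\end{proof}

\begin{thebibliography}{13}

\bibitem[{\bf 1}]{armendariz}{\sc E. P. Armendariz.} A note on extensions of Baer and P.P.-rings. {\it J. Austral. Math. Soc.} {\bf 18} (1974), 470--473.

\bibitem[{\bf 2}]{bartholdi}{\sc L. Bartholdi} (with an appendix by {\sc D. Kielak}). Amenability of groups is characterized by Myhill's theorem. {\it J. Eur. Math. Soc.} {\bf 21} (2019), 3191--3197.

\bibitem[{\bf 3}]{ET}{\sc G. Elek} and {\sc \'A. Tim\'ar.} Quasi-invariant means and Zimmer amenability. arXiv:1109.5863.

\bibitem[{\bf 4}]{folner}{\sc E. F\o lner.} On groups with full Banach mean value. {\it Math. Scand.} {\bf 3} (1955), 243--254.

\bibitem[{\bf 5}]{GH}{\sc K. R. Goodearl} and {\sc D. Handelman.} Rank functions and $K_0$ of regular rings. {\it J. Pure Appl. Algebra} {\bf 7} (1976), 195--216.

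\bibitem[{\bf 6}]{KL}{\sc P. Kropholler} and {\sc K. Lorensen.} Group-graded rings satisfying the strong rank condition. {\it J. Algebra} {\bf 539} (2019), 326--338. arXiv:1901.10001.

\bibitem[{\bf 7}]{lam}{\sc T. Y. Lam.} {\it Lectures on Modules and Rings} (Springer, 1999).

\bibitem[{\bf 8}]{LO1}{\sc K. Lorensen} and {\sc J. \"Oinert.} Generating numbers of rings graded by amenable and supramenable groups. arXiv:2201.04087.

\bibitem[{\bf 9}]{LO2}{\sc K. Lorensen} and {\sc J. \"Oinert.} Rank conditions and amenability for rings associated to graphs. arXiv:2404.07093.

\bibitem[{\bf 10}]{LO3}{\sc K. Lorensen} and {\sc J. \"Oinert.} The rank condition and strong rank conditions for Ore extensions. arXiv:2505.21030.

\bibitem[{\bf 11}]{MR}{\sc J. C. McConnell} and {\sc J. C. Robson.} {\it Noncommutative Noetherian Rings} (Amer. Math. Soc., 2001).

\bibitem[{\bf 12}]{NVO}{\sc C. N\u{a}st\u{a}sescu} and {\sc F. Van Oystaeyen.} {\it Methods of Graded Rings}, Lecture Notes in Math. {\bf 1836} (Springer, 2004).

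\bibitem[{\bf 13}]{TT}{\sc G. Terlov} and {\sc \'A. Tim\'ar.} Weighted-amenability and percolation. arXiv:2502.02560.

\end{thebibliography}
\end{document}
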